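\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}
\newtheorem{example}[theorem]{Example}

\newcommand{\Wrain}{\mathrm{weak}\text{-}\mathrm{rain}\#}
\newcommand{\rain}{\mathrm{rainbow}}
\newcommand{\bridge}{\mathrm{bridge}}
\newcommand{\braid}{\mathrm{braid}}
\newcommand{\mrk}{\mathrm{mrk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

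\title{Bridges, Rainbows, and Braids: the Optimal Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every oriented surface $F\subset S^4$ other than an unlink of 2-spheres is shown to satisfy
\[\bridge(F)\le\rain(F)\le 3\cdot\braid(F)-\chi(F)-3.\]
This improves the bound $5\cdot\braid(F)-2\cdot\chi(F)-2$ of Aranda, Carter, Courtney, and Pongtanapaisan. Equality is attained for every possible value of the braid index and the Euler characteristic.

There is no inequality in the opposite direction: spun twist knots have bridge number four and arbitrarily large braid index. Their weak rainbow numbers are also unbounded, which settles the first half of a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Braids and bridge splittings, two of the oldest ways to present a knot, both have counterparts for surfaces in 4-space. Braided surfaces were introduced by Rudolph \cite{Rud}, and by work of Viro and Kamada every closed oriented surface in $S^4$ is the closure of a surface braid \cite{Kam94,Kam02}. Meier and Zupan later proved that every closed surface in $S^4$ has a bridge trisection \cite{MZ}. The resulting complexities are the \emph{braid index} $\braid(F)$ and the \emph{bridge number} $\bridge(F)$. This paper determines how far each of them controls the other.

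\subsection{The optimal inequality}
Aranda, Carter, Courtney, and Pongtanapaisan \cite{ACCP} connected the two theories using \emph{rainbow diagrams}, which are triplane diagrams braided about a common axis. They defined the rainbow number and the weak rainbow number, which satisfy
\begin{equation}\label{eq:chain}
\bridge(F)\le\Wrain(F)\le\rain(F),
\end{equation}
and their main result is
\begin{equation}\label{eq:old}
\braid(F)\le\rain(F)\le 5\cdot\braid(F)-2\cdot\chi(F)-2 .
\end{equation}
To our knowledge, this is the best previous upper bound for either $\bridge(F)$ or $\rain(F)$ in terms of the braid index. For the unlink of $r$ spheres all four invariants equal $r$, so unlinks have to be excluded from the upper bound in \eqref{eq:old}, and from ours.

\begin{theorem}\label{thm:upper}
Let $F\subset S^4$ be an oriented surface that is not an unlink of 2-spheres. Then $\braid(F)\ge2$, $\chi(F)\le 2\cdot\braid(F)-4$, and
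\[
\bridge(F)\le\rain(F)\le 3\cdot\braid(F)-\chi(F)-3 .
\]
\end{theorem}

This is smaller than the bound in \eqref{eq:old} by $2\cdot\braid(F)-\chi(F)+1\ge5$. It cannot be lowered for any value of the two parameters.

\begin{theorem}\label{thm:sharp}
For every $m\ge2$ and every even $\chi\le 2m-4$ there is an oriented surface $F\subset S^4$ with $\braid(F)=m$, $\chi(F)=\chi$, and
\[
\bridge(F)=\rain(F)=3m-\chi-3 .
\]
If $\chi\le2$, then $F$ can be chosen connected.
\end{theorem}

\subsection{Four bridges and many sheets}
By \eqref{eq:old}, the rainbow number and the braid index bound each other once $\chi(F)$ is fixed. It is natural to ask whether the bridge number also bounds the braid index. A related question in \cite[Sec.~3]{ACCP} is whether the terms of \eqref{eq:chain} can be arbitrarily far apart. Let $K_n$ be the twist knot $J(2,2n)$ and let $\Scal(K_n)$ be its Artin spin.

\begin{theorem}\label{thm:twist}
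The 2-knots $\Scal(K_n)$, $n\ge1$, have bridge number four. As $n$ tends to infinity through the primes congruent to $1$ modulo $3$,
\[
\braid(\Scal(K_n))\to\infty\qquad\text{and}\qquad\Wrain(\Scal(K_n))\to\infty .
\]
\end{theorem}

Four is the least possible bridge number here, because surfaces with at most three bridges are unknotted \cite{MZ}. Lower bounds for the braid index that count quandle colorings, such as Tanaka's \cite{Tan}, cannot prove Theorem~\ref{thm:twist}, since these 2-knots all have meridional rank two. We use instead a restriction on the groups that admit a braid presentation of a given degree (Theorem~\ref{thm:lift}). We do not decide whether the last two terms of \eqref{eq:chain} can differ.

\subsection{Related constructions}
Stabilizing a banded presentation until it is in bridge position is the method of \cite{MZ} and \cite{ACCP}. Versions for band factorizations appear in work of Lambert-Cole \cite{LC}, Meier \cite{Mei}, and Aranda, Cahn, Roy, and Zhang \cite{ACRZ}. Our procedure spends one stabilization on each band, where \cite{ACCP} may spend two, and it spends none on three of the bands. The examples for Theorem~\ref{thm:sharp} are in the spirit of the colorable ribbon surfaces of \cite{KST,Tan}. Colorings were applied to bridge numbers by Sato and Tanaka \cite{ST}.

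Theorem~\ref{thm:lift} resembles the Birman--Menasco finiteness theorem for closed braids \cite{BM}. Its proof is closer to the work of Bestvina and Feighn \cite{BF}, who bounded the number of minimal-genus maps from a surface to a graph with given boundary. We do not use either result. We do borrow Culler's use of surfaces to solve equations \cite{Cul}, Stallings folds \cite{Sta}, the counting quasimorphisms of Brooks and of Epstein and Fujiwara \cite{EF}, and the idea of measuring a group by the number of triangles in a presentation (see \cite{AL}).

\subsection*{Outline of paper}
Section~\ref{sec:background} collects the facts we need about rainbows and surface braids. Section~\ref{sec:rainbows} turns a braid system into a rainbow diagram and proves Theorems~\ref{thm:upper} and~\ref{thm:sharp}. Section~\ref{sec:trees} is purely group-theoretic and proves Theorem~\ref{thm:lift}. Section~\ref{sec:twist} applies it to spun twist knots.

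\section{Background on rainbows and braid systems}\label{sec:background}

Surfaces in $S^4$ are smooth, closed, and oriented, and may be disconnected. We write $\pi(F)=\pi_1(S^4-F)$.

\subsection{Rainbows}
Let $S^4=X_1\cup X_2\cup X_3$ be the standard trisection into three 4-balls. A surface $F$ is in \emph{$(b;c_1,c_2,c_3)$-bridge position} if each $F\cap X_i$ is a trivial system of $c_i$ disks and each $T_i=F\cap X_i\cap X_{i-1}$ is a trivial $b$-strand tangle. The least such $b$ is $\bridge(F)$.

Following \cite{ACCP}, the triple $(T_1,T_2,T_3)$ is a \emph{weak-rainbow diagram} if the three tangles are braids about one axis in the central sphere. It is a \emph{rainbow diagram} if, in addition, each closed braid $T_i\cup\overline T_{i+1}$ is \emph{fully destabilizable}, meaning that it arises from a crossingless closed braid by Markov stabilizations and braid isotopies. Minimizing $b$ gives $\Wrain(F)$ and $\rain(F)$.

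Let $\mrk(F)$ be the least number of meridians that generate $\pi(F)$. We have $\chi(F)=c_1+c_2+c_3-b$ and $\mrk(F)\le c_i$ by \cite[Cor.~5.3]{MZ}. Hence, as recorded in \cite{JP,ACCP},
\begin{equation}\label{eq:mrk}
3\cdot\mrk(F)-\chi(F)\le\bridge(F).
\end{equation}

\subsection{Braid systems}
A \emph{band} in the braid group $B_m$ is a conjugate of $\sigma_1^{\pm1}$. A \emph{braid system of degree $m$} is a sequence $(h_1,\dots,h_k)$ of bands in $B_m$ whose product is $1$. For any group $G$, the group $B_m$ acts on $G^m$ by \emph{Hurwitz moves}: $\sigma_i$ replaces the entries $(a,b)$ in positions $i,i+1$ by $(aba^{-1},a)$. We use the following facts from \cite{Kam02}; see also \cite{Rud}.

\begin{enumerate}
\item[(S1)] A braid system $(h_1,\dots,h_k)$ of degree $m$ describes a surface $F\subset D^2\times S^2\subset S^4$ that projects to $S^2$ as an $m$-fold simple branched covering with $k$ branch points. Thus $\chi(F)=2m-k$, and the components of $F$ correspond to the orbits of the $h_j$ on $\{1,\dots,m\}$. Every oriented surface arises this way, and the least possible $m$ is $\braid(F)$.
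\item[(S2)] The isotopy class of $F$ is unchanged by Hurwitz moves on the system, by simultaneous conjugation, and by \emph{stabilization}, which passes to $B_{m+1}$ and appends $(\sigma_m,\sigma_m^{-1})$.
\item[(S3)] The group $\pi(F)$ is generated by positively oriented meridians $x_1,\dots,x_m$. Its defining relations say that each $h_j$ fixes the tuple $(x_1,\dots,x_m)$.
\end{enumerate}

\begin{definition}
A \emph{braid presentation of degree $m$} for $\pi(F)$ has as generators a tuple of $m$ positively oriented meridians, and as relations the statement that each braid in some subset of $B_m$ fixes this tuple.
\end{definition}

\begin{lemma}\label{lem:presentation}
Let $F$ be connected. If $F$ has a braid system of degree $m$, or a weak-rainbow diagram with $m$ strands, then $\pi(F)$ has a braid presentation of degree $m$.
\end{lemma}

\begin{proof}
The first case is (S3). In the second, the axis cuts the central sphere into two disks with $m$ punctures each. Let $\mathbf x$ and $\mathbf x'$ be their standard tuples of generators. By van Kampen's theorem, $\pi(F)$ is obtained from the group of the punctured sphere by imposing the relations of the three tangles. A tangle given by the braid $\beta_i$ imposes $\mathbf x'=\mathbf x\cdot\beta_i$. After eliminating $\mathbf x'$, the relations say that $\beta_1\beta_2^{-1}$ and $\beta_2\beta_3^{-1}$ fix $\mathbf x$.

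The direction of the braids orients $F$, so the entries of $\mathbf x$ are all positive or all negative meridians. If they are negative, use $(x_m^{-1},\dots,x_1^{-1})$ instead and replace each $\sigma_i$ by $\sigma_{m-i}^{-1}$.
\end{proof}

\section{Rainbows from braid systems}\label{sec:rainbows}

\subsection{Three blocks of bands}
We regard $B_j$ as a subgroup of $B_{j+1}$ in the usual way.

\begin{definition}
The \emph{destabilizable} sequences of bands are defined recursively. The empty sequence in any $B_j$ is destabilizable. If $W$ is destabilizable in $B_j$, then so is every simultaneous conjugate of $W$. Moreover, adding to either end of $W$ a band $g\sigma_j^{\pm1}g^{-1}$ with $g\in B_j$ gives a destabilizable sequence in $B_{j+1}$.
\end{definition}

A single band in $B_m$ is destabilizable, since it is conjugate to $\sigma_{m-1}^{\pm1}$.

\begin{lemma}\label{lem:blocks}
Suppose that $F$ has a braid system of degree $b$ which is a concatenation $(W_1,W_2,W_3)$ of three destabilizable sequences in $B_b$. Then $F$ has a rainbow diagram with $b$ strands and $c_i=b-|W_i|$.
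\end{lemma}

\begin{proof}
A sequence $W$ of bands in $B_b$ describes a braided surface over a disk, bounded by the closure of the product of $W$. We claim that if $W$ is destabilizable, then this closed braid is fully destabilizable and the surface is a trivial system of $b-|W|$ disks. This is clear for the empty sequence and is preserved by conjugation. When a band is added, we may conjugate so that $g=1$. The closed braid then changes by a Markov stabilization. The surface gains one sheet, joined to the others by one half-twisted band, and this does not change its isotopy class in the 4-ball \cite{Rud}. The claim follows.

Write $S^4=\partial(D^2\times B^3)=(D^2\times S^2)\cup(S^1\times B^3)$. Divide $S^2$ into three lunes $E_1,E_2,E_3$ meeting at the poles. Place the branch values so that the monodromy over $E_i$, based at the north pole, is $W_i$. Let $V_i\subset B^3$ be the cone on $E_i$. The sets
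\[
X_i=(D^2\times E_i)\cup(S^1\times V_i)
\]
form the standard trisection, and $\ell=S^1\times\{0\}$ lies in its central sphere.

Over each arc $E_i\cap E_{i-1}$, the surface $F$ is a $b$-strand braid with axis $\ell$. The ball $X_i$ is $D^2\times E_i$ together with a collar on $S^1\times E_i$, and this collar misses $F$. So $F\cap X_i$ is the braided surface described by $W_i$, and the claim finishes the proof.
\end{proof}

\begin{procedure}[Rainbow from a braid system]\label{proc}
Let $(h_1,\dots,h_k)$ be a braid system of degree $m$ for $F$, with $k\ge4$.

\textbf{Step 1.} Write the system as $(W_1,W_2,R,W_3)$, where $W_1=(h_1)$, $W_2=(h_2)$, $W_3=(h_k)$, and $R=(h_3,\dots,h_{k-1})$.

\textbf{Step 2.} Suppose that the current degree is $j$ and that $R=(h,R')$. Write $h=g\sigma_{j-1}^{\varepsilon}g^{-1}$ with $g\in B_j$ and $\varepsilon=\pm1$, and put $s=g\sigma_jg^{-1}\in B_{j+1}$. Let $P$ and $P'$ be the products of $W_2$ and $R'$. Replace the four blocks by
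\[
(W_1,\;PsP^{-1}),\qquad (W_2,\;s^{-1}hs),\qquad R',\qquad (P'^{-1}s^{-1}P',\;W_3).
\]

\textbf{Step 3.} Repeat Step 2 until $R$ is empty, and then apply Lemma~\ref{lem:blocks}.
\end{procedure}

\begin{example}[Spun trefoil]
The spun trefoil has a braid system of degree three with four bands \cite{Kam02}. Step 2 is performed once and gives a rainbow with four strands, which is the bridge number. The bound in \eqref{eq:old} is nine.
\end{example}

\begin{proposition}\label{prop:proc}
Procedure~\ref{proc} produces a rainbow diagram for $F$ with $m+k-3$ strands and $c_1=c_2=c_3=m-1$.
\end{proposition}

\begin{proof}
We first check that Step 2 preserves $F$. Conjugating by $g^{-1}$, stabilizing, and conjugating back appends $(s,s^{-1})$ to the system. The Hurwitz moves
\[
(a,\,s,\,s^{-1})\;\longleftrightarrow\;(s,\,s^{-1}as,\,s^{-1})\;\longleftrightarrow\;(s,\,s^{-1},\,a)
\]
let this pair pass any band $a$. Move the pair to the position just after $h$, and replace $(h,s,s^{-1})$ by $(s,s^{-1}hs,s^{-1})$. Now move $s$ to the left across $W_2$ and move $s^{-1}$ to the right across $R'$, using the Hurwitz moves that leave the entries of $W_2$ and $R'$ unchanged. The result is the system in Step 2.

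Next we check that the $W_i$ stay destabilizable. They are so after Step 1. The braid relation gives $\sigma_j^{-1}\sigma_{j-1}^{\varepsilon}\sigma_j=\sigma_{j-1}\sigma_j^{\varepsilon}\sigma_{j-1}^{-1}$. So the three new bands are the conjugates of $\sigma_j$, $\sigma_j^{\varepsilon}$, and $\sigma_j^{-1}$ by $Pg$, $g\sigma_{j-1}$, and $P'^{-1}g$, respectively. All three conjugating elements lie in $B_j$, as required.

Step 2 is performed $k-3$ times. The final degree is $m+k-3$, and each $W_i$ ends with $k-2$ bands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take a braid system of degree $m=\braid(F)$. Its length $k=2m-\chi(F)$ is even. If $k=0$, then $F$ is an unlink of spheres. If $k=2$, the system is conjugate to $(\sigma_{m-1}^{\pm1},\sigma_{m-1}^{\mp1})$. Up to a Hurwitz move this is a stabilization of the empty system, so again $F$ is an unlink. Hence $k\ge4$ and $m\ge2$. Proposition~\ref{prop:proc} gives $\rain(F)\le m+k-3=3m-\chi(F)-3$.
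\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $d=m-\chi/2\ge2$. The subgroup of $B_m$ generated by the cubes $\sigma_i^3$ maps onto the symmetric group $S_m$. For $1\le j\le\min(d,m-1)$, choose $\gamma_j$ in this subgroup so that $h_j=\gamma_j\sigma_1\gamma_j^{-1}$ induces the transposition $(j\;\,j{+}1)$. For $m\le j\le d$, put $h_j=\sigma_1$. Let $F$ be described by
\[
(h_1,h_1^{-1},\dots,h_d,h_d^{-1}).
\]
Then $\chi(F)=\chi$. If $\chi\le2$, then $d\ge m-1$ and $F$ is connected.

Consider the Hurwitz action on $m$-tuples of transpositions in $S_3$. Each $\sigma_i^3$ acts trivially, so each $h_j$ acts as $\sigma_1$ does. The fixed tuples are those whose first two entries agree. By (S3), there are $3^{m-1}$ homomorphisms $\pi(F)\to S_3$ that send meridians to transpositions. Therefore $\mrk(F)\ge m-1$, and \eqref{eq:mrk} gives $\bridge(F)\ge3m-\chi-3$.

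This number exceeds $m$, while $F$ has at most $m$ components. So $F$ is not an unlink of spheres, and Theorem~\ref{thm:upper} gives
\[
3m-\chi-3\le\bridge(F)\le\rain(F)\le3\cdot\braid(F)-\chi-3\le3m-\chi-3 .\qedhere
\]
\end{proof}

\section{Meridians acting on trees}\label{sec:trees}

Let $O$ be a group, $C\le O$ a subgroup, and $\theta\colon C\to O$ an injective homomorphism. Form the HNN extension
\[
\Lambda=\langle\, O,\,x\mid x^{-1}cx=\theta(c)\ \text{ for } c\in C\,\rangle .
\]
Throughout this section we assume the following.
\begin{quote}
$(*)$ \ The group $\Lambda$ has no element of order two, and it has a normal subgroup $\Lambda_0$ of index at most $\kappa$ with $\Lambda_0\cap C=1$.
\end{quote}
Conjugates of $x$ are called \emph{meridians}. A product of $m\ge1$ meridians is \emph{positive of degree $m$}; its degree is the exponent sum of $x$. We call a quantity \emph{bounded} if it is at most a function of $m$ and $\kappa$ alone. In particular, the bound may not depend on $O$.

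\begin{theorem}\label{thm:lift}
Let $\mu_1,\dots,\mu_m\in\Lambda$ be meridians. There are a group $Q$, a homomorphism $Q\to\Lambda$, and lifts $\wh\mu_i\in Q$ of the $\mu_i$ with the following properties.
\begin{enumerate}
\item Every braid that fixes $(\mu_1,\dots,\mu_m)$ also fixes $(\wh\mu_1,\dots,\wh\mu_m)$.
\item If $Q_0\le Q$ is the preimage of $\Lambda_0$, then the torsion subgroup of $H_1(Q_0;\Z)$ has bounded order.
\end{enumerate}
\end{theorem}

The idea is to lift each element of $\Lambda$ along its geodesic in the Bass--Serre tree. This lift fails to be multiplicative by one triangle at the center of a tripod. We will show that, although $z=\mu_1\cdots\mu_m$ may be very long, all of its factorizations into meridians together involve only boundedly many orbits of triangles.

\subsection{The tree and its turns}
The Bass--Serre tree of $\Lambda$ has vertices $gO$ and edges $gC$, with $gC$ directed from $gO$ to $gxO$ \cite{Ser}. For each $g\in\Lambda$, attach a new leaf $g*$ to $gO$ by a \emph{pendant} edge directed away from the leaf. Call the resulting tree $\TT$, and let $e_*$ be the pendant edge at $*$. The group $\Lambda$ acts on $\TT$ preserving directions, and it acts freely on the pendant edges. Positive elements are hyperbolic, because elliptic elements have exponent sum zero. We also have the following.

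\begin{enumerate}
\item[(T1)] The subgroup $\Lambda_0$ acts freely on edges. At most $\kappa$ elements of $\Lambda$ carry one given edge to another.
\item[(T2)] No element inverts an edge or exchanges two adjacent edges. The square of such an element would fix an edge, so the element would have finite even order.
\item[(T3)] A meridian translates its axis by one edge, in the positive direction. An edge $e$ lies on the axes of at most $\kappa$ meridians, since each of these can be written as $gxg^{-1}$ with $gC=e$.
\end{enumerate}

A \emph{turn} is an unordered pair of distinct adjacent edges of $\TT$. Let $\Lcal$ be the graph whose vertices are the edges of $\TT$ and whose edges are the turns. Let $\Ucal$ be its universal cover, and let $\Pi$ be the group of all lifts to $\Ucal$ of elements of $\Lambda$. There is an exact sequence
\[
1\to\pi_1(\Lcal)\to\Pi\to\Lambda\to1 .
\]
By (T1) and (T2), the preimage $\Pi_0$ of $\Lambda_0$ acts freely on $\Ucal$, so $\Pi_0=\pi_1(\Lcal/\Lambda_0)$.

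A geodesic of $\TT$, read as a sequence of edges, is a path in $\Lcal$ without backtracking. Its lifts are therefore geodesics of $\Ucal$. Fix a lift $\wt e_*$ of $e_*$. For $g\in\Lambda$ with $g\ne1$, lift the geodesic $[*,g*]$ starting at $\wt e_*$. Let $\wh g\in\Pi$ be the lift of $g$ that sends $\wt e_*$ to the end of this path. Put $\wh 1=1$.

A \emph{fork} is an ordered pair of distinct edges of $\Ucal$ with a common vertex $\wt a$. It is \emph{triangular} if it projects to turns $\{a,b\},\{a,c\}$, where the edges $a,b,c$ of $\TT$ share a vertex. In that case the closed path $a,b,c,a$, lifted from $\wt a$, determines a deck transformation in $\pi_1(\Lcal)$, called the \emph{triangle} of the fork. Translating a fork by an element of $\Pi$ conjugates its triangle by that element.

\begin{lemma}\label{lem:forks}
Let $H\le\Pi$ be generated by $r\ge1$ elements. Let $p,p'$ be vertices of $\Ucal$, and let $\Ucal'$ be the convex hull of $Hp\cup Hp'$. Consider the forks in $\Ucal'$ whose common vertex is $p$ or has valence at least three in $\Ucal'$. They lie in at most $36\kappa^2(r+1)^2+2$ orbits of $H$.
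\end{lemma}

\begin{proof}
The group $H_0=H\cap\Pi_0$ has index at most $\kappa$ in $H$, so it is generated by at most $\kappa r$ elements. It acts freely, and $\Ucal'/H_0$ is a finite connected graph. This graph has first Betti number at most $\kappa r$. It has at most $2\kappa$ leaves, since the leaves of $\Ucal'$ lie in $Hp\cup Hp'$. By Euler's formula, its valences that are at least three have sum at most $6\kappa(r+1)$. So it has at most $36\kappa^2(r+1)^2$ forks at those vertices. If $p$ has valence at most two, it contributes at most two more.
\end{proof}

\subsection{Cacti}

\begin{definition}
A \emph{cactus of degree $m\ge1$} is a triple $D=(\Gamma,\varphi,f)$ of the following kind.
\begin{enumerate}
\item $\Gamma$ is a plane graph consisting of a finite tree and $m$ loops, each loop enclosing an empty disk. Its universal cover is $\wt\Gamma$, with deck group $\pi$.
\item $\varphi\colon\pi\to\Lambda$ is a homomorphism that sends the class of each counterclockwise loop to a meridian.
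\item $f\colon\wt\Gamma\to\TT$ is a $\varphi$-equivariant map sending edges to edges.
\end{enumerate}
\end{definition}

Each line of $\wt\Gamma$ that covers a loop is mapped to the axis of the corresponding meridian, because that meridian moves the image vertices by distance one.

The \emph{boundary walk} goes once counterclockwise around the outside of $\Gamma$. It traverses each loop once and each tree edge twice. A \emph{corner} is a pair of consecutive steps of this walk. A corner is \emph{degenerate} if $f$ sends its lifts to backtracks; the corner at a leaf is always degenerate. A cactus is \emph{closed} if it has no degenerate corner. It is \emph{rooted} if it has exactly one degenerate corner and that corner is at a leaf, the \emph{root}.

We \emph{mark} a cactus by choosing a lift $\epsilon$ of one step of the boundary walk. In a rooted cactus we always use the step that leaves the root. The \emph{marked line} is the bi-infinite lift of the boundary walk through $\epsilon$. One period of it determines a deck transformation $\zeta$, and $z=\varphi(\zeta)$ is positive of degree $m$. The \emph{type} of the marked cactus is $(z,e)$, where $e=f(\epsilon)$ is oriented in the direction of travel.

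If $D$ is closed, its marked line maps isometrically onto the axis of $z$. If $D$ is rooted, one period maps isometrically onto the geodesic that starts with $e$ and ends with the reverse of $ze$.

Let $\Lcal_D$ be the graph whose vertices are the edges of $\wt\Gamma$, two of them being joined when they are adjacent and have different images in $\TT$. The map $f$ induces a map $\Lcal_D\to\Lcal$. The group $\pi$ acts freely on $\Lcal_D$, with finite quotient $\Theta_D$.

Fix a lift $\wt e\in\Ucal$ of $e$. A loop in $\Theta_D$ based at the marked edge lifts to a path in $\Lcal_D$ from $\epsilon$ to some $\gamma\epsilon$. The image of this path lifts to a path in $\Ucal$ starting at $\wt e$. Exactly one lift of $\varphi(\gamma)$ sends $\wt e$ to its endpoint. This defines a homomorphism $\pi_1(\Theta_D)\to\Pi$, and we call its image $H(D)$.

Two properties follow directly from the definition. First, $H(D)$ does not change if the base point is moved along a path in $\Lcal_D$ and $\wt e$ is moved along the lifted path. Second, a map of cacti $D\to D'$ that is compatible with $\varphi$, $f$, and the base points gives $H(D)\subset H(D')$.

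The next lemma is where it matters that all the meridians have the same sign.

\begin{lemma}[Folding]\label{lem:fold}
Suppose that a cactus has a degenerate corner that is not at a leaf. Identifying the two edges of this corner gives a cactus with the same degree, $\pi$, and $\varphi$. The new boundary walk is the old one with the two steps deleted, so the two neighboring corners merge into a new corner and the others are unaffected. The new corner is at a leaf only if the far ends of both edges were leaves.
\end{lemma}

\begin{proof}
By (T3), steps along loops map to positively directed edges. So two such steps never form a backtrack, and at least one of our two edges is a tree edge. The edges are distinct, since the corner is not at a leaf. Hence their far ends are distinct vertices.

Zipping the two edges together across the outer face is therefore a homotopy equivalence of plane graphs. It keeps the $m$ empty disks, removes one vertex, and reduces the number of non-loop edges by one. So those edges still form a tree. The map $f$ descends because the corner is degenerate.

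The new corner sits at the merged vertex. If one of the edges was a loop, that vertex carries a loop. Otherwise its valence is one less than the sum of the valences of the far ends.
\end{proof}

\begin{lemma}\label{lem:exist}
Every positive $z$ admits a rooted cactus of type $(z,e_*)$, and $\wh z\in H(D)$ for every such cactus $D$. If $u$ and $u^{-1}z$ are positive, then $D$ can be chosen with $\wh u\in H(D)$.
\end{lemma}

\begin{proof}
One period of the marked line maps onto $[*,z*]$, which gives $\wh z\in H(D)$. For existence we use induction on the degree. If $z$ is a meridian, take a path mapping onto the geodesic from $*$ to the axis of $z$, and put a loop at its end.

Now let $z=uu'$, and take rooted cacti $D'$ and $D''$ of types $(u,e_*)$ and $(u',e_*)$. Identify their root edges, so that the boundary walk goes around $D'$ and then around $D''$. Apart from the root, only the corner between the two pieces can be degenerate. Fold there for as long as the corner remains degenerate.

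The root edge is never folded. Indeed, only the first and last steps of the period map to pendant edges, and their images $e_*$ and $ze_*$ are distinct. By Lemma~\ref{lem:fold}, the corner being folded never arrives at a leaf. Each fold shortens the walk, so the process ends with a rooted cactus $D$ of type $(z,e_*)$. Since $D'$ maps to $D$, we have $\wh u\in H(D')\subset H(D)$.
\end{proof}

\subsection{Cutting a closed cactus}
A step along a tree edge cuts a closed cactus into two rooted cacti, each having that edge as its root edge. Both have smaller degree, since a closed cactus has no leaves. Suppose that the step lies on the marked line over the edge $e'$, and that the piece it enters has type $(u,e')$. Then the other piece has type $(u^{-1}z,\overline{e'})$, where the bar reverses the orientation. We call this a \emph{cut along $(u,e')$}.

\begin{lemma}\label{lem:cut}
Fix $(z,e)$, where $z$ has degree $m$ and translation length $N>m$. There is a set of boundedly many pairs $(u,e')$ such that every closed cactus of type $(z,e)$ has a cut along one of them.
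\end{lemma}

\begin{proof}
Identify the axis of $z$ with $\R$, with vertices at the integers, so that $z$ adds $N$. Put $q=\lceil (N-m)/8m\rceil$. Then $q\ge1$ and $N\le9mq$.

The tree part of a closed cactus of this type has $(N-m)/2$ edges, and each of its endpoints carries a loop. It is therefore a union of at most $2m$ arcs whose interior vertices have valence two in $\Gamma$. One of these arcs has at least $(N-m)/4m>2(q-1)$ edges. So the marked line runs along a lift of that arc over an entire block
\[
X=[jq,(j+1)q]\qquad\text{with }0\le j\le9m .
\]
Cut at the first edge $e'$ of $X$, along $(u,e')$ say. The element $u$ is positive of degree less than $m$. Within one period the boundary walk returns along the same arc. Thus $u$ maps $X$, reversing its direction, onto an interval $[t,t+q]$ of the axis with $jq\le t\le jq+N$.

By (T1), the numbers $j$ and $t$ determine $u$ up to $\kappa$ choices. So it suffices to show that, for fixed $j$, any window of width $q/2$ contains at most $20m+1$ of the values of $t$ that occur.

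Let $t_1<\dots<t_J$ be such values, with $J\ge2$ and $t_J-t_1\le q/2$. Let $u_1,\dots,u_J$ be corresponding elements. Let $\delta=t_{i+1}-t_i$ be the smallest gap, and put
\[
p=u_{i+1}u_i^{-1},\qquad g=u_Ju_1^{-1}.
\]
The element $p$ shifts $[t_i,t_i+q]$ along the axis of $z$ by $\delta<q$. Hence $p$ is hyperbolic with translation length $\delta$, and its axis contains that interval. Let $v$ be the vertex $t_J$. Then $[v,gv]=[t_J,2t_J-t_1]$ lies in the axis of $p$ and has length at least $(J-1)\delta$.

Let $\sigma$ be the oriented segment $[v,pv]$. No translate of $\sigma$ lies on the axis of $p$ with the opposite orientation. To see this, choose a coordinate on the axis of $p$ in which $\sigma=[0,\delta]$. Such a translate would come from an element acting on $\sigma$ by $y\mapsto c-y$. After composing with a power of $p$, we may assume $1\le c\le\delta$. The element then reverses a neighborhood of the interior point $c/2$ of $\sigma$, contradicting (T2).

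For vertices $a,b$ of $\TT$, let $n(a,b)$ be the largest number of edge-disjoint translates of $\sigma$ that lie in $[a,b]$ with matching orientation. Put $\psi(a,b)=n(a,b)-n(b,a)$. This function is $\Lambda$-invariant and antisymmetric, and the previous two paragraphs give
\[
\psi(v,gv)\ge J-1 .
\]
If $b\in[a,c]$, then $n(a,c)-n(a,b)-n(b,c)\in\{0,1\}$. Passing to the median of three arbitrary vertices, we obtain
\[
|\psi(a,c)-\psi(a,b)-\psi(b,c)|\le3 .
\]
Let $\mu$ be a meridian or the inverse of one, and let $w$ be a vertex on its axis. Applying the last inequality twice to $v,w,\mu w,\mu v$ gives $|\psi(v,\mu v)|\le|\psi(w,\mu w)|+6\le7$. The element $g$ is a product of fewer than $2m$ such elements, so $|\psi(v,gv)|\le20m$. Hence $J\le20m+1$.
\end{proof}

\subsection{Boundedly many triangles}

\begin{proposition}\label{prop:rank}
Let $z$ be positive of degree $m$, let $e$ be an oriented edge of $\TT$, and fix a lift $\wt e$. There is a subgroup of $\Pi$ with boundedly many generators that contains $H(D)$ for every closed or rooted cactus $D$ of type $(z,e)$.
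\end{proposition}

\begin{proof}
We use induction on $m$. In each degree we treat closed cacti first and rooted cacti second.

\smallskip
\textbf{Closed cacti.} Let $N$ be the translation length of $z$. Suppose that $N=m$, which is always the case when $m=1$. Then $\Gamma$ has no tree edges. The $m$ steps of one period lie over prescribed edges of the axis, and each step belongs to a line covering a loop. The translations along these $m$ lines form a basis of $\pi$. By (T3), each of them has at most $\kappa$ possible images. So there are at most $\kappa^m$ marked cacti up to isomorphism. Each $\Theta_D$ has at most $m(2m-1)$ edges, and the statement follows.

Suppose that $N>m$. By Lemma~\ref{lem:cut}, $D$ has a cut along one of boundedly many pairs $(u,e')$, into rooted cacti $D_1$ and $D_2$. The graph $\Theta_D$ is the one-point union of $\Theta_{D_1}$ and $\Theta_{D_2}$. Move the base point along the axis to $e'$; the resulting lift $\wt e'$ does not depend on $D$. Then
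\[
H(D)=\langle H(D_1),H(D_2)\rangle .
\]
The types of $D_1$ and $D_2$ are determined by $(u,e')$ and have smaller degree. So the subgroups given by induction for these boundedly many types generate the subgroup we need.

\smallskip
\textbf{Rooted cacti.} Let $o$ be the vertex of the axis of $z$ nearest to the initial vertex of $e$. Let $a_0$ be the edge of the axis that leaves $o$ in the direction of translation. Let $a_1,\dots,a_l=e$ be the edges of the geodesic from $o$ to the initial vertex of $e$. Lift these edges to a geodesic $\wt a_0,\dots,\wt a_l=\wt e$ in $\Ucal$.

By the closed case, some subgroup $H$ with boundedly many generators contains $H(A)$ for every closed cactus $A$ of type $(z,a_0)$, computed at $\wt a_0$. Let $\Ucal'$ be the convex hull of $H\wt a_0\cup H\wt e$.

Let $D$ be rooted of type $(z,e)$. Its \emph{tail} is the maximal path from the root whose interior vertices have valence two. Delete the tail. What remains has no leaves and at most one degenerate corner. Fold at that corner for as long as it is degenerate. No leaf is created, by Lemma~\ref{lem:fold} and because a leaf would carry a degenerate corner. These operations cancel the first $l$ steps of the period against the last $l$, and they leave a closed cactus $A$ of type $(z,a_0)$.

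Let $A^+$ be $A$ with the tail reattached. Then $D$ maps to $A^+$, so $H(D)\subset H(A^+)$. Say that the tail has $l-i$ edges, where $0\le i<l$. The steps of $D$ over $a_0,\dots,a_i$ become a path $\alpha_0,\dots,\alpha_i$ in $\Lcal_A$. The tail is attached to $\alpha_i$ at the vertex $y$ lying over $a_i\cap a_{i+1}$.

The graph $\Theta_{A^+}$ consists of $\Theta_A$, a path for the tail, and one connecting edge for each edge $\beta$ at $y$ with $f(\beta)\ne a_{i+1}$. The connecting edge for $\beta=\alpha_i$ adds nothing to the fundamental group. Each other $\beta$ adds one generator, whose image in $\Pi$ we now compute.
\begin{itemize}
\item Suppose that $f(\beta)=a_i$. Since $A$ is closed, some edge $\beta'$ at $y$ has $f(\beta')\ne a_i$. We reach $\beta$ along the path $\alpha_i,\beta',\beta$. The new loop then maps to $a_i,f(\beta'),a_i,a_{i+1},a_i$, which is null-homotopic in $\Lcal$.
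\item Suppose that $f(\beta)\ne a_i$. We reach $\beta$ directly from $\alpha_i$. The new generator maps to the triangle of the fork at $\wt a_i$ that lies over $\{a_i,f(\beta)\}$ and $\{a_i,a_{i+1}\}$.
\end{itemize}

We claim that this fork is one of those counted in Lemma~\ref{lem:forks}, with $p=\wt a_0$ and $p'=\wt e$. Its second edge lies on the geodesic from $\wt a_0$ to $\wt e$. Its first edge lies in the image of the universal cover of $\Theta_A$, and that image is contained in $\Ucal'$ for the following reason. The boundary walk of $A$ is a closed path through every vertex of $\Theta_A$. Each of its lifts maps to an $H(A)$-translate of the lifted axis of $z$, and that line lies in the convex hull of $H(A)\wt a_0$. Finally, either $i=0$, or the edge from $\wt a_i$ to $\wt a_{i-1}$ is a third edge of $\Ucal'$ at $\wt a_i$. It differs from the first edge because $f(\beta)$ contains the vertex $a_i\cap a_{i+1}$ and $a_{i-1}$ does not. This proves the claim.

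Neither $H$ nor $\Ucal'$ depends on $D$. So, as $D$ varies, these forks lie in boundedly many $H$-orbits. Adjoining to $H$ one triangle from each orbit gives a subgroup with boundedly many generators that contains every $H(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Put $z=\mu_1\cdots\mu_m$. Let $I$ consist of $z$ and of all $u$ such that $u$ and $u^{-1}z$ are positive. By Lemma~\ref{lem:exist} and Proposition~\ref{prop:rank}, some subgroup $H\le\Pi$ with boundedly many generators contains $\wh u$ for all $u\in I$.

Let $u,v\in I$ be distinct. The leaves $*$, $u*$, $v*$ span a tripod in $\TT$. Let $a,b,c$ be the edges at its center that lead toward them, in this order. The lifts of $[*,u*]$ and $[*,v*]$ from $\wt e_*$ agree up to a vertex $\wt a$. There they separate, along a triangular fork over $\{a,b\}$ and $\{a,c\}$. Comparing the path $[*,u*]\cdot[u*,v*]$ with $[*,v*]$ shows that
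\begin{equation}\label{eq:defect}
\wh u\cdot\wh{u^{-1}v}\cdot\wh v^{\,-1}
\end{equation}
is the triangle of this fork. The fork lies in the convex hull of $H\wt e_*$. Either $\wt a=\wt e_*$, or $\wt a$ has a third edge in that hull, leading toward $\wt e_*$. By Lemma~\ref{lem:forks}, the elements \eqref{eq:defect} lie in a bounded number $L$ of conjugacy classes of $\Pi$.

Let $Q$ be the quotient of $\Pi$ by these classes. They lie in $\pi_1(\Lcal)$, so $\Pi\to\Lambda$ factors through $Q$. From now on we regard each $\wh g$ as an element of $Q$.

To prove (1), let $(\nu_1,\dots,\nu_m)$ be any tuple of meridians with product $z$. Its partial products $z_j=\nu_1\cdots\nu_j$ lie in $I$ for $j\ge1$; put $z_0=1$. Since \eqref{eq:defect} is trivial in $Q$, the lift of $\nu_{i+1}\cdots\nu_j$ is $\wh z_i^{\,-1}\wh z_j$ whenever $i<j$. In particular, $\wh\nu_i\,\wh\nu_{i+1}=\wh{\nu_i\nu_{i+1}}$. Applying the same identity to the tuple obtained by the Hurwitz move $\sigma_i$ gives
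\[
\wh{\nu_i\nu_{i+1}\nu_i^{-1}}\cdot\wh\nu_i=\wh{\nu_i\nu_{i+1}}=\wh\nu_i\,\wh\nu_{i+1}.
\]
So entrywise lifting commutes with the action of $B_m$ on tuples of meridians with product $z$. This proves (1).

To prove (2), note that $Q_0$ is the quotient of $\Pi_0=\pi_1(\Lcal/\Lambda_0)$ by at most $\kappa L$ conjugacy classes of $\Pi_0$. Each class is represented by a closed path of length three. So $Q_0$ is the fundamental group of a 2-complex with at most $\kappa L$ triangular 2-cells. The torsion subgroup of its first homology has order at most the absolute value of some minor of the boundary matrix $\partial_2$. Each column of this matrix has norm at most $3$. By Hadamard's inequality, the order is at most $3^{\kappa L}$.
\end{proof}

\section{Spun twist knots}\label{sec:twist}

Spinning preserves the knot group and its meridians \cite{Art}. The standard presentation of the group of $J(2,2n)$, given in \cite[Sec.~2.3]{MPvL}, therefore yields
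\[
G_n=\pi(\Scal(K_n))=\langle\,x,y\mid yw^n=w^nx\,\rangle,\qquad w=yx^{-1}y^{-1}x,
\]
where $x$ is a meridian. We orient $\Scal(K_n)$ so that $x$ is positive. Put $s=yx^{-1}$ and $h=w^n$, and write $g^x=x^{-1}gx$. In terms of the generators $x,s,w$, the defining relations become
\begin{equation}\label{eq:rels}
s^x=w^{-1}s,\qquad (h^{-1}s)^x=h^{-1}.
\end{equation}
The element $\lambda=s^{-1}h^{-1}sh$ commutes with $x$. Indeed, $\lambda=s^{-1}(h^{-1}s)\,s\,(h^{-1}s)^{-1}$, so \eqref{eq:rels} gives $\lambda^x=s^{-1}w\,h^{-1}\,w^{-1}s\,h=\lambda$.

\subsection{A virtually free quotient}
Let $n\equiv1\pmod3$ be prime, and let $\omega$ be a primitive cube root of unity modulo $n$. Define
\[
O=\langle\, v,\bar s,\bar h\mid v^n=\bar s^3=\bar h^3=1,\ \ \bar sv\bar s^{-1}=v^{\omega},\ \ \bar h\text{ central}\,\rangle\cong(\Z/n\rtimes\Z/3)\times\Z/3 .
\]
Put $\bar w=v\bar h$, so that $\bar w^n=\bar h$. Let $C=\langle\bar s,\bar h\rangle\cong(\Z/3)^2$. Since $1+\omega+\omega^2\equiv0\pmod n$, the element $v^{-1}\bar s$ has order three. Hence the formulas
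\[
\theta(\bar s)=\bar w^{-1}\bar s,\qquad\theta(\bar h^{-1}\bar s)=\bar h^{-1}
\]
define an injective homomorphism $\theta\colon C\to O$. Let $\Lambda$ be the corresponding HNN extension. By \eqref{eq:rels}, there is a homomorphism
\[
\rho\colon G_n\to\Lambda,\qquad x\mapsto x,\quad s\mapsto\bar s,\quad w\mapsto\bar w .
\]

We check condition $(*)$. Elements of finite order in $\Lambda$ are conjugate into $O$, which has odd order. Modulo $v$, the map $\theta$ becomes the automorphism of $C$ given by $\bar s\mapsto\bar s\bar h^{-1}$ and $\bar h\mapsto\bar s$. Its cube is inversion, so its sixth power is the identity. Thus killing $v$ and $x^{12}$ maps $\Lambda$ onto the group
\[
\Phi=C\rtimes\Z/12
\]
of order $108$, in which $x^6$ is central. Let $\Lambda_0$ be the kernel. Then $\Lambda_0\cap O=\langle v\rangle$, so $(*)$ holds with $\kappa=108$ for every $n$. Put $G_n^0=\rho^{-1}(\Lambda_0)$.

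\begin{lemma}\label{lem:torsion}
There is a class $\xi\in H_1(G_n^0;\Z)$ with $n\xi=0$ whose image in $H_1(\Lambda_0;\Z)$ is nonzero.
\end{lemma}

\begin{proof}
Conjugation makes $H_1(G_n^0;\Z)$ a module over $\Z[\Phi]$. Both $w^3$ and $\lambda$ lie in $G_n^0$. Put
\[
\eta=(s-1)[w^3],\qquad\xi=(1-x^6)\,\eta .
\]
Then $n\eta=[sh^3s^{-1}h^{-3}]$. Since $s$ and $h$ commute modulo $\lambda$, this class lies in the submodule generated by $[\lambda]$. The element $x^6$ is central in $\Phi$ and fixes $[\lambda]$, so it fixes that entire submodule. Hence $n\xi=0$.

The group $\Lambda_0$ acts on the Bass--Serre tree with trivial edge stabilizers. It is therefore the free product of a free group and of one stabilizer from each orbit of vertices \cite{Ser}. So there is a homomorphism $\Lambda_0\to\Z/n$ that sends $v$ to $1$ and kills the stabilizer of every vertex outside the orbit of $O$. The vertex $x^6O$ is outside that orbit, because exponent sums in $\Lambda_0$ are divisible by $12$. Since $\rho(w^3)=v^3$, this homomorphism sends $\eta$ to $3(\omega-1)$ and $x^6\eta$ to $0$. It therefore sends $\xi$ to $3(\omega-1)\neq0$.
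\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
The spin of a 2-bridge knot has a 4-bridge trisection \cite[Sec.~5.1]{MZ}. For $n\ge1$ the group $G_n$ is not cyclic, so \eqref{eq:mrk} gives $\bridge(\Scal(K_n))=4$.

Now let $n\equiv1\pmod3$ be prime, and suppose that $\braid(\Scal(K_n))$ or $\Wrain(\Scal(K_n))$ equals $m$. By Lemma~\ref{lem:presentation}, $G_n$ has a braid presentation of degree $m$. Its generators $x_1,\dots,x_m$ are conjugates of $x$. Apply Theorem~\ref{thm:lift} to the meridians $\mu_i=\rho(x_i)$.

The braids in the presentation fix $(\mu_1,\dots,\mu_m)$, so they fix $(\wh\mu_1,\dots,\wh\mu_m)$. Hence $x_i\mapsto\wh\mu_i$ defines a homomorphism $G_n\to Q$ that lifts $\rho$. It gives a factorization
\[
H_1(G_n^0;\Z)\longrightarrow H_1(Q_0;\Z)\longrightarrow H_1(\Lambda_0;\Z).
\]
By Lemma~\ref{lem:torsion}, the image of $\xi$ in $H_1(Q_0;\Z)$ has order exactly $n$. Since $\kappa=108$, Theorem~\ref{thm:lift}(2) bounds $n$ by a function of $m$ alone. So each value of $m$ occurs for only finitely many of these primes. There are infinitely many such primes by Dirichlet's theorem, and the result follows.
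\end{proof}

\subsection{Questions}
The proof of Theorem~\ref{thm:twist} gives only a very slow rate of growth. In the other direction, $\rain(\Scal(K))\le3\cdot\braid(K)-2$ for every classical knot $K$ \cite[Sec.~3]{ACCP}.

\begin{question}
Does $\braid(\Scal(K_n))$ grow linearly in $n$?
\end{question}

Our obstruction depends only on braid presentations, so it does not distinguish weak rainbows from rainbows. The second half of the question in \cite{ACCP} therefore remains open.

\begin{question}
Can $\Wrain(F)$ and $\rain(F)$ differ? Is $\rain(F)$ bounded by a function of $\Wrain(F)$?
\end{question}

\end{document}
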